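# Stopping at a prescribed rank: A cube-root law for the median secretary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker inspects $n$ items in random order, observes their relative ranks, and must stop at the item whose overall rank is $k$. Explicit solutions are known for small $k$. For the median, Rose showed in 1982 that the optimal success probability tends to zero, but to our knowledge its order has remained open.

We determine this probability asymptotically for every rank that is far from both extremes. With $N=k(n+1-k)/(n+1)$, it equals $(c+o(1))N^{-1/3}$ as $N\to\infty$, where $c\approx0.36$ is given by a scalar differential equation. For the median this is about $0.57\,n^{-1/3}$. We also show that the least mean squared distance to the target rank is $(\pi\,4^{1/3}3^{-5/6}+o(1))N^{2/3}$. Both values are attained by rules that accept a window of relative ranks near the end of the sequence.

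We then let the decision maker observe independent values from a known continuous distribution. In contrast with the best-choice problem, neither constant changes. Finally, with $r$ choices, where $r\to\infty$ and $r=o(\sqrt N)$, the optimal success probability is asymptotic to $\frac{\sqrt3}{2\pi^{1/3}}(r^2/N)^{1/3}$ in both models.

## 1. Introduction

Most secretary problems assume that a better rank is a better outcome. In the classic problem [Lin61, Dyn63] the decision maker (DM) wants the best of $n$ items and succeeds with probability about $1/e$. In the minimum rank problem [CMRS64] she obtains expected rank about $3.87$. Mucci [Muc73] gave an asymptotic theory for rewards that are monotone in the rank. Linear programming [BJS14, CCJ15, CCES24] later provided a second route to such results. In these problems the optimal rule accepts every sufficiently good relative rank, with a standard that loosens over time.

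Much less is known when the DM wants one particular rank $k$. Let $p(k,n)$ be her optimal success probability. Rose [Ros82a] and Vanderbei [Van21] solved the case $k=2$, known as the postdoc problem, where the limit is $1/4$. Szajowski [Sza82] found the asymptotic solutions for $k=3,4,5$. Lin, Hsiau and Yao [LHY19] solved the case $k=3$ for all $n$. They also proved that $p(k,n)$ is non-increasing in $n$ and that its limit $p(k,\infty)$ is decreasing in $k$.

At the other end lies the *median problem*, $k=(n+1)/2$, which DeGroot suggested as a model for selecting a representative candidate (see [LHY19]). Rose [Ros82b] proved that its value tends to zero. Goldenshluger, Malinovsky and Zeevi [GMZ20] recall this result and compute the value numerically for a range of $n$. We know of no result giving the order of decay, either for the median or for $p(k,\infty)$. Kubicka et al. [KKKS19] study a related problem whose target is the observation closest to the center of an interval. There the answer is of order $n^{-1/2}$.

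In this paper we find the order and the leading constant for all ranks away from the extremes. We do so for a DM who sees only relative ranks, and also for one who sees values drawn from a known distribution. In the second model the optimal decision can depend on the whole history; see [GoM26] for recent work on the structure of such rules.

### Our results and overview of the paper

The relevant parameter is
$$N=\frac{k(n+1-k)}{n+1},$$
which is within a factor of two of $\min\{k,n+1-k\}$. Two effects compete. With $m\ll n$ items still to come, the final rank of a promising item has standard deviation about $\sqrt{mN/n}$, so waiting improves the prediction. On the other hand, only about $(m/n)\sqrt{mN/n}$ promising items remain. This number is of order one when $m\approx nN^{-1/3}$, and the standard deviation is then $N^{1/3}$. Section 2 sets up this scaling.

In Section 3 we consider relative ranks. We write the linear program of Buchbinder, Jain and Singh [BJS14], in the form used for general rank rewards by Correa et al. [CCES24], and pass to a continuous program. Our limit magnifies a short final stretch of time and a narrow band of ranks. Its optimal solution is an acceptance window, which yields rules with success probability $(c-o(1))N^{-1/3}$ and with mean squared error $(\kappa+o(1))N^{2/3}$. Here
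$$\kappa=\pi\,4^{1/3}3^{-5/6}=1.996\ldots$$
The differential equations we obtain are of the classical type for stopping a Poisson stream of offers [Kar62]. See Kühne and Rüschendorf [KR00] for a general theory of such limits. We prove the convergence statements that we need directly.

In Section 4 we show that these rules are asymptotically optimal, even against a DM who observes values (Theorems 8 and 9). In the best-choice problem, values raise the success probability from $1/e$ to about $0.58$ [GM66]. Here they only reveal the gaps between past observations, and these gaps average out over a window of $N^{1/3}$ ranks. As a consequence we obtain a sharp prophet inequality for arbitrary non-negative rank rewards, with the median as an asymptotically worst case.

Section 5 treats $r$ choices (Theorem 11). In particular, a constant success probability requires $\Omega(\sqrt N)$ choices. For the median this is the same scale as the storage needed for one-pass selection in random order [MP80], although the models differ.

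## 2. Preliminaries

### 2.1. Relative ranks

Let $X_1,\dots,X_n$ be independent and uniform on $[0,1]$, with order statistics $X_{(1)}<\dots<X_{(n)}$. Smaller values are better. Let $R_t$ be the rank of $X_t$ among all $n$ values, and let $J_t$ be its rank among the first $t$. The $J_t$ are independent, and $J_t$ is uniform on $[t]=\{1,\dots,t\}$. Given $J_1,\dots,J_t$, the value $X_t$ has the $\mathrm{Beta}(J_t,t+1-J_t)$ distribution.

A *rank rule* is a stopping time $\tau\le n$ for the sequence $(J_t)$, possibly using an independent random seed. Optimizing over rank rules, we define
$$p(k,n)=\sup_\tau \mathbb P(R_\tau=k),\qquad D(k,n)=\inf_\tau\mathbb E(R_\tau-k)^2 .$$

### 2.2. Observed values

A *value rule* is a stopping time for $(X_t)$, again possibly randomized. This covers any known continuous distribution, by applying its distribution function. We write $p^*(k,n)$ and $D^*(k,n)$ for the optima over value rules. Clearly $p\le p^*$ and $D\ge D^*$.

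Given $X_1,\dots,X_t$, the rank $R_t$ is distributed as $J_t+\mathrm{Bin}(n-t,X_t)$. Put
$$b_t(j,x)=\mathbb P\big(j+\mathrm{Bin}(n-t,x)=k\big),$$
$$L_t(j,x)=\big(j+(n-t)x-k\big)^2+(n-t)x(1-x).$$
Every value rule then satisfies
$$\mathbb P(R_\tau=k)=\mathbb E\,b_\tau(J_\tau,X_\tau),\qquad \mathbb E(R_\tau-k)^2=\mathbb E\,L_\tau(J_\tau,X_\tau).$$
For rank rules the corresponding quantities are
$$\pi_t(j)=\mathbb P(R_t=k\mid J_t=j),\qquad \lambda_t(j)=\mathbb E[(R_t-k)^2\mid J_t=j].$$
Conditioning also on $J_1,\dots,J_{t-1}$ does not change them.

### 2.3. Scaling

By symmetry we assume $k\le(n+1)/2$, so that $k/2\le N\le k$. All limits are taken along an arbitrary sequence of pairs $(k,n)$ with $N\to\infty$. We carry a parameter $r\ge1$ with $r=o(\sqrt N)$. **Until Section 5, $r=1$.** Define
$$x_0=\frac{k}{n+1},\qquad \varepsilon=\Big(\frac{r^2}{N}\Big)^{1/3},\qquad \sigma=\sqrt{\varepsilon N},\qquad \Delta=\frac1{\varepsilon(n+1)} .$$
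Then $\varepsilon\to0$, $\sigma\to\infty$, $\Delta\to0$ and $\varepsilon\sigma=r$. To relative rank $j$ at step $t$ we assign the coordinates
$$s_t=(n-t)\Delta,\qquad y_{t,j}=\frac{j-(t+1)x_0}{\sigma}.$$
Thus $s_t$ measures the remaining time, and $y_{t,j}$ measures the offset from the relative rank we are aiming for. We have
$$(n-t)x_0(1-x_0)=s_t\sigma^2,\qquad j+(n-t)x_0-k=\sigma y_{t,j}. \tag{1}$$

The points $(s_t,y_{t,j})$ form a grid with cells of area $\Delta/\sigma$. On any bounded set of coordinates with $s\ge0$, and for large $N$, every grid point has $j\in[t]$. On such a set,
$$\mathbb P(J_t=j)=\frac1t=(1+o(1))\,r\,\frac{\Delta}{\sigma}\quad\text{uniformly}. \tag{2}$$

Let $w=\sqrt N\,\varepsilon^{-1/4}$, and note that $\sigma=o(w)$ and $w=o(N)$. We call the values in
$$I=\Big[x_0-\frac{w}{n+1},\;x_0+\frac{w}{n+1}\Big]$$
*typical*. Finally, let $\varphi$ be the standard normal density and set
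$$f(s,y)=s^{-1/2}\varphi(y/\sqrt s).$$
The next two lemmas are proved in Appendix A.

**Lemma 1.** *Fix $K>0$. For large $N$ and every $i$ with $|i-k|\le K\sigma$,*
$$\mathbb P(X_{(i)}\notin I)\le2\exp(-\varepsilon^{-1/2}/30).$$

**Lemma 2.** *Fix $0<\delta<S$ and $K,M>0$. The following hold uniformly in the stated ranges.*

- *(a) For $s_t\in[\delta,S]$, $j\in[t]$ and $x\in I$, we have $\sigma b_t(j,x)=f(s_t,y_{t,j})+o(1)$.*
- *(b) For large $N$, all $t<n$, $j\in[t]$ and $x\in I$, we have $\sigma b_t(j,x)\le2/\sqrt{s_t}$.*
- *(c) For all $t$, $j\in[t]$ and $x\in I$, we have $\min\{L_t(j,x)/\sigma^2,M\}=\min\{s_t+y_{t,j}^2,M\}+o(1)$.*
- *(d) For $s_t\in[\delta,S]$ and $|y_{t,j}|\le K$, we have $\sigma\pi_t(j)\ge f(s_t,y_{t,j})-o(1)$ and $\lambda_t(j)/\sigma^2\le s_t+y_{t,j}^2+o(1)$.*

## 3. Relative ranks

In this section we construct our rules. We write a linear program, identify its limit, solve the limit, and turn the solution back into a rule for finite $n$. Throughout, $\sigma=1/\varepsilon=N^{1/3}$.

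### 3.1. Linear programming formulation

Let $z_{t,j}$ be the probability that a rank rule stops at step $t$ with $J_t=j$. Reaching step $t$ is independent of $J_t$. As in [BJS14, CCES24], this leads to
$$\max_{z\ge0}\ \sum_{t=1}^n\sum_{j=1}^t\pi_t(j)z_{t,j}\qquad\text{s.t.}\qquad t\,z_{t,j}+\sum_{u<t}\sum_{i=1}^u z_{u,i}\le1\quad\forall t\in[n],\ j\in[t].$$
Any feasible $z$ is realized by stopping with conditional probability equal to $tz_{t,j}$ divided by the probability of reaching step $t$. If this procedure selects nothing, taking the last item can only help. So the value of the program is $p(k,n)$.

### 3.2. Limit problem

Write $q(s_t,y_{t,j})=tz_{t,j}$ and multiply the objective by $\sigma$. Equation (2) and Lemma 2 point to the following program, over measurable $q\ge0$ on $(0,\infty)\times\mathbb R$:
$$(\mathrm P_\infty)\qquad \sup_q\ \int_0^\infty\!\!\int_{\mathbb R} f q\,dy\,ds\qquad\text{s.t.}\qquad q(s,y)+\int_s^\infty\!\!\int_{\mathbb R}q(u,v)\,dv\,du\le1 .$$
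We justify this limit in two steps. The next lemma turns continuous solutions into rules, and Lemma 7 turns dual solutions into upper bounds.

Given a continuous function $\beta:[\delta,S]\to[0,\infty)$, the *window rule* stops at the first $t$ with $s_t\in[\delta,S]$ and $|y_{t,J_t}|\le\beta(s_t)$. We call such a step a *hit*. Put
$$Q(s)=\exp\Big(-\int_s^S2\beta(u)\,du\Big).$$

**Lemma 3.** *The probability of no hit tends to $Q(\delta)$. If $\tau$ is the first hit and $F$ is continuous on $[\delta,S]\times\mathbb R$, then*
$$\mathbb E\big[F(s_\tau,y_{\tau,J_\tau});\ \text{a hit occurs}\big]\longrightarrow\int_\delta^SQ(s)\int_{-\beta(s)}^{\beta(s)}F(s,y)\,dy\,ds .$$

*Proof.* The window at step $t$ contains $2\beta(s_t)\sigma+O(1)$ ranks. By (2), step $t$ is a hit with probability $\Delta(2\beta(s_t)+o(1))$, uniformly for $s_t\in[\delta,S]$. Hits are independent and there are $O(1/\Delta)$ such steps. Hence the probability of no hit before step $t$ is $Q(s_t)+o(1)$, uniformly, and the probability of no hit at all is $Q(\delta)+o(1)$. The expectation is therefore
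$$\sum_t\big(Q(s_t)+o(1)\big)\,\frac1t\sum_{j:\,|y_{t,j}|\le\beta(s_t)}F(s_t,y_{t,j}).$$
By (2), this is a Riemann sum for the stated integral. ∎

### 3.3. Structure of the optimal solution

For $u\ge0$ let
$$H(u)=\int_{\mathbb R}(\varphi(z)-u)^+dz.$$
This function is continuous and non-increasing. It satisfies $H(0)=1$ and vanishes for $u\ge\varphi(0)$. Consider the equation
$$V'(s)=H\big(\sqrt s\,V(s)\big)=\int_{\mathbb R}\big(f(s,y)-V(s)\big)^+dy,\qquad V(0)=0. \tag{3}$$
A solution exists by Peano's theorem. It is unique because the right-hand side is non-increasing in $V$. It is non-decreasing, and $0<V(s)\le s$ for $s>0$. So there is a unique $s^*$ with $\sqrt{s^*}\,V(s^*)=\varphi(0)$, and $V$ is constant on $[s^*,\infty)$. We define
$$c=V(s^*),\qquad \beta^*(s)=\Big(2s\,\max\Big\{0,\ \ln\frac{\varphi(0)}{\sqrt s\,V(s)}\Big\}\Big)^{1/2}.$$
The function $\beta^*$ is continuous on $(0,\infty)$, and $f(s,y)>V(s)$ exactly when $|y|<\beta^*(s)$.

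**Theorem 4.** *The value of $(\mathrm P_\infty)$ is $c$. It is attained by*
$$q^*(s,y)=Q^*(s)\mathbf 1\{|y|<\beta^*(s)\},\qquad Q^*(s)=\exp\Big(-\int_s^\infty2\beta^*(u)\,du\Big).$$
*Moreover, the part of the objective of $q^*$ coming from $s\ge\delta$ is at least $c-\delta$.*

*Proof.* For feasible $q$, put $Q_q(s)=1-\int_s^\infty\!\int q$. Then $q(s,y)\le Q_q(s)$, and $Q_q'(s)=\int q(s,y)\,dy$ almost everywhere. By (3),
$$\int fq\,dy=\int(f-V)q\,dy+VQ_q'\le V'Q_q+VQ_q'=(VQ_q)' .$$
Integrating over $s$ bounds the objective by $c$.

The function $q^*$ is feasible with $Q_{q^*}=Q^*$, and it makes the displayed inequality an equality. Its objective over $s\ge\delta$ is thus $c-V(\delta)Q^*(\delta)\ge c-\delta$. ∎

### 3.4. Finding the optimal windows

Numerical integration of (3) gives $c\approx0.36$, $s^*\approx1.23$ and the values below. These decimals are approximations, and no proof uses them.

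| $s$ | 0.1 | 0.2 | 0.4 | 0.6 | 0.8 | 1.0 |
|---|---|---|---|---|---|---|
| $V(s)$ | 0.09 | 0.17 | 0.27 | 0.32 | 0.35 | 0.36 |
| $\beta^*(s)$ | 0.72 | 0.82 | 0.83 | 0.75 | 0.63 | 0.47 |

The rule rejects everything until about $s^*nN^{-1/3}$ items remain. Its window then opens, widens and narrows again. It narrows because, very late in the sequence, an item with a large offset has almost no chance of reaching rank $k$.

**Proposition 5.** $p(k,n)\ge(c-o(1))N^{-1/3}$.

*Proof.* Use the window rule with $\beta^*$ on $[\delta,s^*]$, taking the last item if there is no hit. By Lemma 2(d), Lemma 3 and Theorem 4, we have $\sigma\,\mathbb P(R_\tau=k)\ge c-\delta-o(1)$. Now let $\delta\to0$. ∎

For the squared error, the reward $f$ is replaced by the loss $s+y^2$. The analogue of (3) is
$$W'(s)=-\int_{\mathbb R}\big(W(s)-s-y^2\big)^+dy=-\tfrac43\big((W(s)-s)^+\big)^{3/2}. \tag{4}$$
While $g=W-s$ is positive, it solves $g'=-1-\frac43g^{3/2}$. This equation is separable, and the time it takes to go from $\infty$ to $0$ is
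$$\int_0^\infty\frac{du}{1+\frac43u^{3/2}}=\Big(\frac34\Big)^{2/3}\frac{2\pi/3}{\sin(2\pi/3)}=\kappa .$$
Since the loss is unbounded, we must also control the event that no hit occurs. The following lemma, proved in Appendix A, does this.

**Lemma 6.** *Fix $\delta\in(0,1)$. For large $N$ there is a rank rule that uses only the $J_t$ with $s_t<\delta$ and has mean squared error at most $600\,\sigma^2/\delta^2$.*

We now claim that
$$D(k,n)\le(\kappa+o(1))N^{2/3}. \tag{5}$$
Define $g:(0,\kappa]\to[0,\infty)$ by
$$s=\int_{g(s)}^\infty\frac{du}{1+\frac43u^{3/2}},$$
and let $W=s+g$. Use the window rule with $\beta=\sqrt g$ on $[\delta,\kappa]$. If there is no hit, switch to the rule of Lemma 6.

Changing variables from $s$ to $g$ gives $Q(s)=1/(1+\frac43g(s)^{3/2})$. Since $g(\delta)\sim9/(4\delta^2)$ as $\delta\to0$, we get $Q(\delta)=O(\delta^3)$. Moreover, by (4),
$$(WQ)'=Q\big(2s\sqrt g+\tfrac23g^{3/2}\big)=Q\int_{-\sqrt g}^{\sqrt g}(s+y^2)\,dy .$$
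By Lemmas 2(d) and 3, hits contribute at most $(W(\kappa)+o(1))\sigma^2=(\kappa+o(1))\sigma^2$ to the mean squared error. The final phase depends on relative ranks that are independent of the hits. It therefore contributes at most $(Q(\delta)+o(1))\cdot600\sigma^2/\delta^2$. Letting $N\to\infty$ and then $\delta\to0$ proves (5).

## 4. Observed values

We now bound what any value rule can achieve. Given the past values, $J_t$ is no longer uniform, so the constraints of Section 3.1 do not apply. We show that the dual argument behind Theorem 4 still goes through with a vanishing error.

### 4.1. A dual bound

**Lemma 7.** *Fix $0\le\delta<S$ and $K>0$. Let $F:[\delta,S]\times\mathbb R\to\mathbb R$ be continuous, and let $U:[\delta,S]\to[0,\infty)$ be continuously differentiable. Suppose that $F(s,y)\le U(s)$ for $|y|\ge K$, and that*
$$U'(s)\ge\int_{\mathbb R}\big(F(s,y)-U(s)\big)^+dy .$$
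*Let $Z_t\ge0$ be a function of $X_1,\dots,X_t$, and assume the following.*

*(i) On the event $X_t\in I$, with a deterministic $o(1)$ that is uniform in $t$,*
$$Z_t\le\begin{cases}U(S)+o(1)&\text{if }s_t>S,\\ F(s_t,y_{t,J_t})+o(1)&\text{if }s_t\in[\delta,S],\\ 0&\text{if }s_t<\delta.\end{cases}$$

*(ii) $\sum_t\mathbb E[Z_t;\,X_t\notin I]\to0$.*

*Then $\mathbb E Z_\tau\le U(S)+o(1)$, uniformly over value rules $\tau$.*

*Proof.* Fix $\eta>0$. For $0\le t\le n$, let $v_t=\eta+U(\bar s_t)$, where $\bar s_t$ is the point of $[\delta,S]$ nearest to $s_t$. The sequence $v_t$ is non-increasing, and $v_0\le U(S)+\eta$. Put
$$u_{t,j}=\big(F(s_t,y_{t,j})-U(s_t)\big)^+\quad\text{if }s_t\in[\delta,S],$$
and $u_{t,j}=0$ otherwise. For large $N$, condition (i) gives $Z_t\le v_t+u_{t,J_t}+Z_t\mathbf 1\{X_t\notin I\}$. Hence
$$Z_\tau\le v_0+\sum_{t=1}^n\mathbf 1\{\tau\ge t\}\big(u_{t,J_t}-(v_{t-1}-v_t)\big)+\sum_{t=1}^nZ_t\mathbf 1\{X_t\notin I\}.$$

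The event $\tau\ge t$ is determined by $X_1,\dots,X_{t-1}$ and the seed. These values cut $[0,1]$ into gaps of lengths $G_{t,1},\dots,G_{t,t}$. Given them, $J_t=j$ with probability $G_{t,j}$. Writing $A_t=\sum_jG_{t,j}u_{t,j}$ and using (ii), we obtain
$$\mathbb EZ_\tau\le U(S)+\eta+\sum_{t:\,s_t\in[\delta,S]}\mathbb E\big(A_t-(v_{t-1}-v_t)\big)^++o(1). \tag{6}$$

The gaps are uniformly distributed on the simplex. Each has mean $1/t$ and variance at most $1/t^2$, and their covariances are negative. The $u_{t,j}$ are bounded and non-negative, and only $O(\sigma)$ of them are nonzero for each $t$. By (2), uniformly for $s_t\in[\delta,S]$,
$$\mathbb EA_t=\Delta\Big(\int\big(F(s_t,y)-U(s_t)\big)^+dy+o(1)\Big),$$
$$\sqrt{\operatorname{Var}A_t}\le\frac1t\Big(\sum_ju_{t,j}^2\Big)^{1/2}=O\Big(\frac{\Delta}{\sqrt\sigma}\Big).$$

For every term of (6) except possibly the first, $v_{t-1}-v_t=\Delta(U'(s_t)+o(1))$. By the assumption on $U'$, each such term is $o(\Delta)$, uniformly. The first term is $O(\Delta)$. There are $O(1/\Delta)$ terms, so the sum is $o(1)$. Finally let $\eta\to0$. ∎

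### 4.2. Solving for the two objectives

**Theorem 8.** *As $N\to\infty$, both $p(k,n)$ and $p^*(k,n)$ equal $(c+o(1))N^{-1/3}$. In particular, for the median both equal $(4^{1/3}c+o(1))\,n^{-1/3}$.*

*Proof.* By Proposition 5 it suffices to bound $p^*$ from above. Fix a small $\delta>0$, and choose $S\ge s^*$ with $2/\sqrt S\le c$. We apply Lemma 7 with
$$F=f,\qquad U=V,\qquad Z_t=\sigma\,b_t(J_t,X_t)\mathbf 1\{s_t\ge\delta\}.$$
A suitable $K$ exists because $V\ge V(\delta)>0$ on $[\delta,S]$. Condition (i) follows from Lemma 2(a) and (b). For (ii), Lemma 1 gives
$$\sum_t\mathbb E[Z_t;X_t\notin I]\le\sigma\sum_t\mathbb P(R_t=k,\,X_t\notin I)=\sigma\,\mathbb P(X_{(k)}\notin I)\to0 .$$
Thus $\sigma\,\mathbb P(R_\tau=k,\ s_\tau\ge\delta)\le c+o(1)$ for every value rule.

The item of rank $k$ arrives at a step with $s_t<\delta$ with probability at most
$$\frac{\delta/\Delta+1}{n}=(\delta+o(1))\,\varepsilon. \tag{7}$$
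Therefore $\sigma p^*\le c+\delta+o(1)$, and we let $\delta\to0$. ∎

**Theorem 9.** *As $N\to\infty$, both $D(k,n)$ and $D^*(k,n)$ equal $(\kappa+o(1))N^{2/3}$.*

*Proof.* By (5) it suffices to bound $D^*$ from below. Fix $M>0$, and let $W_M$ solve (4) with $W_M(0)=M$. The difference $W_M(s)-s$ reaches zero at
$$\kappa_M=\int_0^M\frac{du}{1+\frac43u^{3/2}}\le M,$$
and from then on $W_M=\kappa_M$. We apply Lemma 7 with $\delta=0$, $S=M$, $K=\sqrt M$ and
$$F=(M-s-y^2)^+,\qquad U=M-W_M,\qquad Z_t=\big(M-L_t(J_t,X_t)/\sigma^2\big)^+.$$
Since $U\ge0$, we have $(F-U)^+=(W_M-s-y^2)^+$. So (4) is the required condition on $U'$. Condition (i) follows from Lemma 2(c).

To check (ii), suppose $Z_t>0$. By Markov's inequality, $|R_t-k|\le2\sqrt M\sigma$ with probability at least $3/4$, conditionally on $X_1,\dots,X_t$. Lemma 1 then gives
$$\sum_t\mathbb E[Z_t;X_t\notin I]\le\frac{4M}3\sum_{|i-k|\le2\sqrt M\sigma}\mathbb P(X_{(i)}\notin I)=O\big(\sigma e^{-\sqrt\sigma/30}\big).$$
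We conclude that every value rule satisfies
$$\mathbb E(R_\tau-k)^2/\sigma^2\ge M-\mathbb EZ_\tau\ge\kappa_M-o(1).$$
As $M\to\infty$, $\kappa_M\to\kappa$. ∎

### 4.3. Consequences

The same asymptotics hold when an adversary chooses $n$ distinct numbers and the DM observes them in random order. A rank rule works for every such choice, and independent uniform values are one randomized strategy for the adversary. We record three further consequences.

**Corollary 10.**

- *(a) $p(k,\infty)=(c+o(1))k^{-1/3}$ as $k\to\infty$.*
- *(b) The optimal probability of stopping within distance $\ell$ of rank $k$ tends to $0$ if $\ell=o(N^{1/3})$, and to $1$ if $\ell/N^{1/3}\to\infty$. This holds in both models.*
- *(c) Let $\rho_n$ be the largest number such that, for every known reward vector $Y\in\mathbb R_{\ge0}^n$, some rank rule achieves $\mathbb E\,Y_{R_\tau}\ge\rho_n\max_iY_i$. Then $\rho_n=(4^{1/3}c+o(1))\,n^{-1/3}$.*

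*Proof.* We first note a crude bound. For $n\ge4k$, stop at the first $t>n/2$ with $J_t=k$. Such a step exists with probability $1-\lfloor n/2\rfloor/n\ge1/2$. At such a step, $\pi_t(k)=\prod_{i=0}^{k-1}\frac{t-i}{n-i}\ge4^{-k}$. Hence
$$p(k,n)\ge 4^{-k}/2\qquad\text{for }n\ge4k. \tag{8}$$

(a) The limit $p(k,\infty)$ exists by [LHY19], and it is positive by (8). Choose $n(k)\ge k^2$ with $p(k,n(k))/p(k,\infty)\to1$. Then $N\sim k$, and Theorem 8 applies.

(b) For the first claim, sum the bound of Theorem 8 over the ranks within distance $\ell$ of $k$. For the second, use Theorem 9 and Markov's inequality.

(c) Aiming at a rank of maximum reward shows that $\rho_n\ge\min_kp(k,n)$. Indicator rewards give equality. The median gives the claimed upper bound on this minimum. Since the minimum tends to zero, (8) shows that a minimizer $k\le(n+1)/2$ tends to infinity. Theorem 8 and the inequality $N\le(n+1)/4$ then give the lower bound. ∎

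## 5. On multiple-choice problems

Suppose now that the DM may select up to $r$ items, each upon its arrival, and wins if one of them has rank $k$. Let $p_r(k,n)$ and $p_r^*(k,n)$ be the optimal winning probabilities in the two models. We use the scaling of Section 2.3 with this value of $r$. When $r$ is large, the budget matters only in expectation, and the acceptance region becomes a level set of $f$.

**Theorem 11.** *If $r\to\infty$ and $r=o(\sqrt N)$, then both $p_r(k,n)$ and $p_r^*(k,n)$ equal*
$$\Big(\frac{\sqrt3}{2\pi^{1/3}}+o(1)\Big)\Big(\frac{r^2}{N}\Big)^{1/3}.$$

*Proof.* For $\theta>0$ let $B_\theta=\{(s,y):f(s,y)\ge\theta\}$. With $z=y/\sqrt s$, this is the region $s\le\varphi(z)^2/\theta^2$. Using $\int\varphi^3=1/(2\sqrt3\pi)$, we find
$$\operatorname{area}(B_\theta)=\frac{1}{3\sqrt3\,\pi\theta^3},\qquad \iint_{B_\theta}f=\frac1{2\sqrt3\,\pi\theta^2}.$$
The area equals one at $\theta_0=1/(\sqrt3\,\pi^{1/3})$. There the integral equals $\gamma=\sqrt3/(2\pi^{1/3})$. We must show that both probabilities are $(\gamma+o(1))\varepsilon$.

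*Upper bound.* Fix $\delta,\eta>0$, and choose $S>\delta$ with $2/\sqrt S\le\theta_0$. At most one item has rank $k$. So a rule that selects the set of steps $T$ wins with probability $\mathbb E\sum_{t\in T}b_t(J_t,X_t)$. Since $|T|\le r=\varepsilon\sigma$, this is at most
$$\varepsilon(\theta_0+\eta)+\sum_t\mathbb E\Big(b_t(J_t,X_t)-\frac{\theta_0+\eta}{\sigma}\Big)^+ .$$
We split the sum into four parts.

- The events $X_t\notin I$ contribute at most $\mathbb P(X_{(k)}\notin I)=o(\varepsilon)$, by Lemma 1.
- The steps with $s_t<\delta$ contribute at most $(\delta+o(1))\varepsilon$, as in (7).
- Typical values at steps with $s_t>S$ contribute nothing, by Lemma 2(b).
- The rest contributes at most $\varepsilon\big(\iint(f-\theta_0)^++o(1)\big)$, by Lemma 2(a) and (2).

Since $\theta_0+\iint(f-\theta_0)^+=\gamma$, letting $\delta,\eta\to0$ gives $p_r^*\le(\gamma+o(1))\varepsilon$.

*Lower bound.* Fix $\theta>\theta_0$ and $\delta>0$, and let $B=B_\theta\cap\{s\ge\delta\}$. Mark step $t$ if $(s_t,y_{t,J_t})\in B$, and select the first $r$ marked items. The marks are independent. By (2), their expected number is $r(\operatorname{area}(B)+o(1))$, where $\operatorname{area}(B)<1$. By Chebyshev's inequality, there are fewer than $r$ marks with probability $1-o(1)$.

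The marks before step $t$ are independent of $J_t$. So, by Lemma 2(d) and (2), this rank rule wins with probability at least
$$(1-o(1))\sum_{(t,j):\,(s_t,y_{t,j})\in B}\frac{\pi_t(j)}t\ \ge\ \varepsilon\Big(\iint_Bf-o(1)\Big).$$
Let $\delta\to0$ and $\theta\downarrow\theta_0$. ∎

## Appendix A. Proofs of Sections 2 and 3

### A.1. Proof of Lemma 1

If $X_{(i)}$ lies above $I$, then fewer than $k+K\sigma$ values lie below the right endpoint of $I$. The number of such values is binomial with mean at least $k+w-1$. If $X_{(i)}$ lies below $I$, then at least $k-K\sigma$ values lie below the left endpoint. The number of such values is binomial with mean at most $k-w$.

For large $N$, both means are at most $3N$. Both events require a deviation of at least $u=w/2\le N$, because $\sigma=o(w)$. For a binomial variable with mean $\mu$, the Chernoff bound on either tail is $\exp(-u^2/(2\mu+u))$. Here this is at most $\exp(-w^2/(28N))$, and $w^2/N=\varepsilon^{-1/2}$. ∎

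### A.2. Proof of Lemma 2

Write $m=n-t$ and $\nu^2=mx(1-x)$. For $x\in I$ we have $|x-x_0|\le w/(n+1)=o(x_0)$. Together with (1), this gives
$$\nu^2=(1+o(1))\,s_t\sigma^2,\qquad \big|j+mx-k-\sigma y_{t,j}\big|\le s_t\,\varepsilon^{1/4}\sigma, \tag{9}$$
uniformly in $t$, $j$ and $x\in I$.

*Parts (a) and (b).* We recall the standard proof of the local limit theorem, to make its uniformity explicit. Let $\psi$ be the characteristic function of $(\mathrm{Bin}(m,x)-mx)/\nu$. The inequality $1-\cos u\ge2u^2/\pi^2$ on $[-\pi,\pi]$ gives $|\psi(v)|\le e^{-2v^2/\pi^2}$ for $|v|\le\pi\nu$. By Fourier inversion, for every integer $a$,
$$\nu\,\mathbb P\big(\mathrm{Bin}(m,x)=a\big)=\frac1{2\pi}\int_{-\pi\nu}^{\pi\nu}\psi(v)\,e^{-\mathrm iv(a-mx)/\nu}\,dv .$$
The right-hand side is at most $\sqrt{\pi/8}<1$. With (9), this proves (b).

Whenever $\nu\to\infty$, the central limit theorem gives $\psi(v)\to e^{-v^2/2}$. By dominated convergence, the right-hand side equals $\varphi((a-mx)/\nu)+o(1)$, uniformly in $a$. Take $a=k-j$ and use (9). Since $\varphi$ is even, uniformly continuous and vanishes at infinity, (a) follows.

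*Part (c).* If $s_t\ge2M$, then both minima equal $M$ for large $N$, by (9). If $s_t<2M$, then (9) gives
$$L_t(j,x)/\sigma^2=(y_{t,j}+o(1))^2+s_t+o(1).$$
The claim follows after truncating at $M$.

*Part (d).* Given $J_t=j$, the value $X_t$ has mean
$$\mu=\frac{j}{t+1}=x_0+\frac{\sigma y_{t,j}}{t+1}$$
and variance at most $\mu/(t+1)$. In the stated range, $|\mu-x_0|=o(w/n)$ and the variance is $O(N/n^2)$. By Chebyshev's inequality, $X_t\notin I$ with conditional probability $O(N/w^2)=o(1)$. As $\pi_t(j)=\mathbb E[b_t(j,X_t)\mid J_t=j]$, part (a) gives the first bound.

For the second bound, we take the conditional expectation of $L_t(j,X_t)$ and use the concavity of $x(1-x)$. For every $t$ and $j$, this gives
$$\lambda_t(j)\le\Big(\frac{n+1}{t+1}\Big)^2\sigma^2y_{t,j}^2+\frac{m^2\mu}{t+1}+m\mu(1-\mu). \tag{10}$$
In the stated range the three terms are $(y_{t,j}^2+o(1))\sigma^2$, $O(\varepsilon\sigma^2)$ and $(s_t+o(1))\sigma^2$, respectively. ∎

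### A.3. Proof of Lemma 6

Index the steps with $s_t<\delta$ by $m=n-t\in\{m_1,m_1-1,\dots,0\}$. Then $m_1+4\ge\delta/\Delta\ge\delta n/\sigma$. For large $N$, all these steps have $t\ge n/2$ and $m+4\le t$.

At step $t$, accept if $J_t$ is among the $\lceil4t/(m+4)\rceil$ elements of $[t]$ nearest to $(t+1)x_0$. The acceptance probability lies between $4/(m+4)$ and $5/(m+4)$. At $m=0$ it equals one, so the rule always stops. It reaches the step with index $m$ with probability at most
$$\prod_{i=m+1}^{m_1}\frac{i}{i+4}=\prod_{a=1}^4\frac{m+a}{m_1+a}\le\Big(\frac{m+4}{m_1+4}\Big)^4 .$$

An accepted rank $j$ satisfies $\sigma|y_{t,j}|\le5t/(m+4)$. By (1), we also have $mx_0\le2\delta\sigma^2$. Hence (10) gives
$$\lambda_t(j)\le4\sigma^2y_{t,j}^2+2m\mu\le\frac{100n^2}{(m+4)^2}+4\delta\sigma^2+10 .$$
The mean squared error of the rule is therefore at most
$$4\delta\sigma^2+10+\sum_{m=0}^{m_1}\Big(\frac{m+4}{m_1+4}\Big)^4\frac{5}{m+4}\cdot\frac{100n^2}{(m+4)^2}\le4\delta\sigma^2+10+\frac{500n^2}{(m_1+4)^2}.$$
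For large $N$ this is at most $600\,\sigma^2/\delta^2$. ∎
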